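\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mpre}{\mathfrak{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Dil}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\virt}{{\textup{virt}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[The jet expansion of Gromov-Witten potentials]{The jet expansion of
higher-genus Gromov-Witten potentials, by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


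\maketitle

\section{Introduction}

The genus $g$ Gromov-Witten invariants of a smooth complex projective
variety $X$ are the Taylor coefficients of a potential $\F_g$, a power
series in the coordinates $t^a_k$ of the large phase space. The genus $0$
potential supplies a second system of coordinates, the \textbf{jet
coordinates}
$$
u^a_k = \p^ku^a , \qquad u^a = \p\la\gamma^a\ra_0 ,
$$
where $\p=\p/\p t^e_0$ is the derivative along the unit class. (The
notation is recalled in Section~2.) Eguchi and Xiong \cite{EX} conjectured,
and Getzler \cite{G} proved, that $\F_g$ involves only finitely many of
these coordinates. We give a short proof of the precise form of this
result, Theorem~1.1 of \cite{G}.

\begin{theorem} \label{Fg}
For every $g>0$, there are power series
$f^{k_1\dots k_n}_{a_1\dots a_n}$ in the variables $u^a$ and
$u^a_1-\delta^a_e$, symmetric in the pairs $(k_i,a_i)$, such that
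\begin{equation} \label{expansion}
\F_g = \sum_{n=0}^{3g-3} \frac{1}{n!}
\sum_{\substack{k_i>0\\k_1+\dots+k_n\le3g-3}}
f^{k_1\dots k_n}_{a_1\dots a_n} \, u^{a_1}_{k_1+1} \dots u^{a_n}_{k_n+1} .
\end{equation}
Each coefficient $f=f^{k_1\dots k_n}_{a_1\dots a_n}$ satisfies the
homogeneity equation
\begin{equation} \label{euler}
u^b_1 \frac{\p f}{\p u^b_1} = \bigl( 2g-2-(k_1+\dots+k_n+n) \bigr) f
+ \tfrac{1}{24} \delta_{g,1} \chi(X) .
\end{equation}
\end{theorem}

The constant in genus $1$ is suppressed in the statement in \cite{G}, though
it is recorded in Section~4 of that paper. It is already present when $X$
is a point, where
$$
\F_1 = \tfrac{1}{24}\log u_1 , \qquad
\F_2 = \frac{u_4}{1152\,u_1^2} - \frac{7\,u_2u_3}{1920\,u_1^3}
+ \frac{u_2^3}{360\,u_1^4} .
$$

Here is the idea of the proof. Give $u^a_\ell$ the weight $\max(\ell-1,0)$,
so that \eqref{expansion} says that $\F_g$ has weight at most $3g-3$. As in
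\cite{G}, we use vector fields $\sigma_{k,a}$ which, for $k>0$, act on a
correlator by adding a marked point together with a class $\psi^k$ pulled
back from the moduli space of curves. The point adds one dimension and the
class consumes $k$, a net loss of $k-1$. The potential $\F_g$ can lose at
most $3g-3$ dimensions before it vanishes. We apply the same count to the
jet coordinates themselves: $u^a_\ell$ is a genus $0$ correlator with
$\ell+2$ points, so it can lose at most $\ell-1$. The Leibniz rule, and an
inspection of one leading term, then show that these vector fields measure
the weight of any function.

The proof in \cite{G} identifies the large phase space with the jet-space of
a Frobenius manifold, writes the $\sigma_{k,a}$ in jet coordinates by means
of a fundamental solution and noncommutative Fa\`a di Bruno polynomials, and
inverts a triangular system of differential operators. None of these steps
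is needed here. We assume only the puncture and dilaton equations and the
splitting axiom for virtual classes. We also obtain Getzler's intrinsic form
of the topological recursion relations (\cite{G}, Theorem~4.9); see
Theorem~\ref{main} and Proposition~\ref{intrinsic}.

\section{Jet coordinates on the large phase space}

\subsection{Correlators}
Let $\gamma_a$ be an ordered homogeneous basis of $H=H^*(X,\C)$ with
$\gamma_e=1$, and let $\gamma^a$ be the dual basis:
$\int_X\gamma_a\gamma^b=\delta_a^b$. Repeated indices $a$, $b$ are summed.
Let $\Lambda$ be the Novikov ring of $X$ over $\C$, and let
$R=\Lambda[\![t^a_k\mid k\ge0]\!]$ be the ring of functions on the large
phase space. The variable $t^a_k$ has the parity of $\gamma_a$; derivatives
act from the left, and symmetry, multilinearity and the Leibniz rule are
understood with the usual signs.

On the moduli stack of stable maps $\Mbar_{g,n+N}(X,\beta)$, let $\Psi_i$ be
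the first Chern class of the cotangent line at the marked point $z_i$. If
$2g-2+n>0$, there is a morphism
$$
\rho : \Mbar_{g,n+N}(X,\beta) \to \Mbar_{g,n}
$$
which forgets the map and the last $N$ points, and stabilizes. For
$i\le n$, let $\psi_i$ be the pullback by $\rho$ of the $i$th cotangent
class of $\Mbar_{g,n}$.

Put $\mathbf{t}(\Psi)=\sum_kt^a_k\Psi^k\gamma_a$. The \textbf{correlator}
$\la W_1,\dots,W_n\ra_g$ of $W_1,\dots,W_n\in H[\Psi,\psi]$ is the series
\begin{equation} \label{correlator}
\sum_{\beta,N} \frac{q^\beta}{N!} \int_{[\Mbar_{g,n+N}(X,\beta)]^\virt}
\prod_{i=1}^n \ev_i^*W_i(\Psi_i,\psi_i)
\prod_{j=n+1}^{n+N} \ev_j^*\mathbf{t}(\Psi_j) ,
\end{equation}
where $\psi$ is allowed only if $2g-2+n>0$. We extend correlators
multilinearly over $R$. The potential $\F_g$ is the case $n=0$.

Identify $\Psi^k\gamma_a$ with the vector field $\tau_{k,a}=\p/\p t^a_k$,
so that $\V=R\otimes H[\Psi]$ becomes a module of vector fields. By
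\eqref{correlator},
\begin{equation} \label{derivative}
W \la x_1,\dots,x_m\ra_g = \la W,x_1,\dots,x_m\ra_g ,
\qquad W\in\V ,\ x_j\in H[\Psi] .
\end{equation}
In particular, $u^a_\ell=\la1,\dots,1,\gamma^a\ra_0$ is a correlator with
$\ell+2$ entries.

\subsection{The puncture and dilaton equations}
In terms of the derivations
$$
\Sh = \sum_{k\ge0} t^a_{k+1}\tau_{k,a} , \qquad
\Dil = \tau_{1,e} - \sum_{k\ge0} t^a_k\tau_{k,a} ,
$$
the genus $0$ puncture equation and the dilaton equation (see \cite{W},
\cite{M}) read
\begin{align}
\p\F_0 &= \tfrac12 \textstyle\int_X (t^a_0\gamma_a)^2 + \Sh\F_0 ,
\label{puncture} \\
\Dil\F_g &= (2g-2)\F_g + \tfrac{1}{24}\delta_{g,1}\chi(X) .
\label{dilaton}
\end{align}

Give $t^a_k$ the \textbf{order} $k+1$, and define the order of a series to
be the least order of its nonzero terms. There are finitely many monomials
of each order, and $R$ is complete for this filtration. The derivations
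$\Sh$, $\Dil$ and $W\in\V$ are continuous, so they may be applied to
convergent sums term by term.

\begin{proposition} \label{coordinates}
Let $w^a_k=u^a_k-\delta_{k,1}\delta^a_e$. Then $w^a_k-t^a_k$ has order
greater than $k+1$.
\end{proposition}
\begin{proof}
The derivation $\Sh$ kills constants and raises order, so it suffices to
show that
$$
w^a_k = t^a_k + \Sh^{k+1}\la\gamma^a\ra_0 .
$$
The vector fields $\tau_{0,b}$ commute with $\Sh$. Applying the vector field
$\gamma^a$ to \eqref{puncture} gives the case $k=0$. Applying $\p$ to the
formula for $w^a_k$ gives $w^a_{k+1}=\Sh^{k+1}u^a$, which equals
$t^a_{k+1}+\Sh^{k+2}\la\gamma^a\ra_0$ by the case $k=0$.
\end{proof}

A \textbf{multi-index} is a sequence $K=((k_1,a_1),\dots,(k_n,a_n))$, with
$k_i\ge0$, which is lexicographically nondecreasing and does not repeat any
pair with $\gamma_{a_i}$ odd. Write $t^K$ and $w^K$ for the corresponding
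monomials, and put
$$
|K| = \sum_i (k_i+1) , \qquad \wt(K) = \sum_i \max(k_i-1,0) .
$$
We call $\wt(K)$ the \textbf{weight} of $K$, and say that $K$ is
\textbf{positive} if it is nonempty and all $k_i>0$.

By Proposition \ref{coordinates},
\begin{equation} \label{leading}
w^K = t^K + (\text{terms of order greater than $|K|$}) .
\end{equation}
By induction on order, every $f\in R$ therefore has a unique \textbf{jet
expansion} $f=\sum_Kc_Kw^K$ with $c_K\in\Lambda$. We say that $f$ has weight
at most $d$ if $c_K=0$ whenever $\wt(K)>d$.

\subsection*{Relationship to prior results}
That the $u^a_k$ are coordinates was shown by Eguchi, Getzler and Xiong
\cite{EGX}. The deduction from the puncture equation alone is also known;
see \cite{G}, Section~4.4, and Buryak and Shadrin \cite{BS}.

\section{Topological recursion relations and the jet expansion}

\subsection{Cotangent lines under stabilization}
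Let $\Mpre_{g,m}$ be the stack of prestable curves of genus $g$ with $m$
marked points. It is smooth, and the curves with two or more nodes have
codimension $2$. For nonempty $A\subset\{1,\dots,m\}$, let $D_A$ be the
divisor whose general point is a curve with two components, one of which is
rational and carries exactly the points in $A$. The \textbf{splitting axiom}
(Behrend \cite{B}; see also \cite{AGV}, Section~5) states that
\begin{multline} \label{splitting}
c_1(\mathcal{O}(D_A)) \cap [\Mbar_{g,m}(X,\beta)]^\virt \\
= \sum_{\beta'+\beta''=\beta} \gl_* \Delta^! \bigl(
[\Mbar_{0,A\cup\{\bullet\}}(X,\beta')]^\virt \times
[\Mbar_{g,\{\circ\}\cup A^c}(X,\beta'')]^\virt \bigr) .
\end{multline}
Here $\Delta$ is the diagonal of $X$, and $\gl$ glues $\bullet$ to $\circ$.
In an integral, $\Delta^!$ inserts $\gamma^b$ at $\bullet$ and $\gamma_b$ at
$\circ$.

Define an $R$-linear endomorphism $T$ of $\V$ by
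$$
TW = \Psi W - \la W,\gamma^b\ra_0 \, \gamma_b .
$$

\begin{proposition} \label{compare}
Let $W\in\V$ and $j\ge0$. In a correlator with $n$ entries, where
$2g-2+n>0$, and whatever the other entries,
$$
\la\dots,\psi^{j+1}W,\dots\ra_g = \la\dots,\psi^j\,TW,\dots\ra_g .
$$
\end{proposition}
\begin{proof}
Let the displayed entry be the $i$th. The classes $\Psi_i$ and $\psi_i$ are
already defined on $\Mpre_{g,n+N}$, and we claim that there
\begin{equation} \label{divisor}
\Psi_i - \psi_i = \sum_{A\cap\{1,\dots,n\}=\{i\}} D_A .
\end{equation}
The contraction of a curve onto its $n$-pointed stabilization pulls back
cotangent vectors at $z_i$. This defines a section of a line bundle with
class $\Psi_i-\psi_i$, which vanishes exactly where the component containing
$z_i$ is contracted. To find its divisor, we may ignore curves with two or
more nodes. Among the remaining curves, that component is contracted exactly
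on the divisors $D_A$ in \eqref{divisor}.

To find the multiplicity along $D_A$, take a smooth curve $C$ of genus $g$
carrying the points outside $A$, and a local coordinate $x$ at a further
point. In the product of $C$ with a small disc with coordinate $\eps$, blow
up the point $x=\eps=0$. Mark the points $z_h$, $h\in A$, by the proper
transforms of $x=c_h\eps$, where the $c_h$ are distinct and $c_i=0$. The
total space is smooth, so this family is transverse to $D_A$. Its
$n$-pointed stabilization is the blow-down. Along $z_i$, the function
$y=x/\eps$ is a coordinate on the fibres, and $dx=\eps\,dy$ as relative
differentials. Thus the zero is simple, proving \eqref{divisor}.

Now multiply the integrand of $\la\dots,\psi^jW,\dots\ra_g$ by
\eqref{divisor}, and apply \eqref{splitting}. On a glued curve, $\rho$
contracts the whole rational part containing $A$, so $\psi_1,\dots,\psi_n$
restrict to the same classes on the second factor, with $\circ$ as its $i$th
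point. Each $\Psi_h$ and $\ev_h$ comes from the factor carrying $z_h$. The
first factor thus receives $W$, $\gamma^b$ and some number $N'$ of the $N$
insertions $\mathbf{t}$. Since
$\frac{1}{N!}\binom{N}{N'}=\frac{1}{N'!\,(N-N')!}$, the sum over $A$, $N$ and
the degrees factors, and
\begin{equation*}
\la\dots,(\Psi-\psi)\psi^jW,\dots\ra_g
= \la\dots,\psi^j\la W,\gamma^b\ra_0\,\gamma_b,\dots\ra_g .
\qedhere
\end{equation*}
\end{proof}

\subsection{Vector fields which insert cotangent classes}
Let $\sigma_{k,a}=T^k\gamma_a\in\V$. By induction on $k$,
\begin{equation} \label{triangular}
\sigma_{k,a} = \tau_{k,a} + \sum_{j<k} P^{j,b}_{k,a} \, \tau_{j,b} ,
\end{equation}
where the $P^{j,b}_{k,a}$ are polynomials in the two-point functions
$\la x_1,x_2\ra_0$, $x_1,x_2\in H[\Psi]$.

\begin{theorem} \label{main}
Let $k_1,\dots,k_n>0$ and $x_1,\dots,x_m\in H[\Psi]$, with $2g-2+n+m>0$.
Then
$$
\sigma_{k_1,a_1}\dots\sigma_{k_n,a_n} \la x_1,\dots,x_m\ra_g
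= \la\psi^{k_1}\gamma_{a_1},\dots,\psi^{k_n}\gamma_{a_n},x_1,\dots,x_m\ra_g .
$$
\end{theorem}
\begin{proof}
By repeated use of Proposition \ref{compare}, an entry $\sigma_{k,a}$ in a
correlator may be replaced by $\psi^k\gamma_a$. Since $\Mbar_{0,3}$ is a
point, it follows from \eqref{derivative} that
$$
\sigma_{k,a}\la x_1,x_2\ra_0 = \la\psi^k\gamma_a,x_1,x_2\ra_0 = 0 ,
\qquad k>0 .
$$
Hence the vector fields $\sigma_{k_i,a_i}$ kill all of the coefficients in
\eqref{triangular}. By \eqref{derivative}, the left-hand side of the theorem
is therefore
$\la\sigma_{k_1,a_1},\dots,\sigma_{k_n,a_n},x_1,\dots,x_m\ra_g$. Now make the
same replacement in each of the first $n$ entries.
\end{proof}

For a multi-index $K$, let
$\sigma_K=\sigma_{k_1,a_1}\dots\sigma_{k_n,a_n}$ and
$\tau_K=\tau_{k_1,a_1}\dots\tau_{k_n,a_n}$.

\begin{corollary} \label{dimension}
Let $K$ be positive.
\begin{enumerate}
\item If $g>0$ and $\wt(K)>3g-3$, then $\sigma_K\F_g=0$.
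\item If $\wt(K)>\ell-1$, then $\sigma_Kw^a_\ell=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The class $\psi_1^{k_1}\dots\psi_n^{k_n}$ in Theorem \ref{main} has
codimension $\wt(K)+n$, and comes from $\Mbar_{g,n+m}$, which has dimension
$3g-3+n+m$. It thus vanishes when $\wt(K)>3g-3+m$. Take $m=0$ for (1), and
$g=0$, $m=\ell+2$ for (2).
\end{proof}

\subsection{The weight of a function}
The second part of Corollary \ref{dimension} gives a test for the weight of
an arbitrary function.

\begin{proposition} \label{test}
Let $d\ge0$. A function $f\in R$ has weight at most $d$ if and only if
$\sigma_Kf=0$ for every positive $K$ with $\wt(K)>d$.
\end{proposition}
\begin{proof}
Let $K$ be positive and $\wt(K)>\wt(L)$. In each term of the Leibniz
expansion of $\sigma_Kw^L$, the factors of $\sigma_K$ are shared among the
factors of $w^L$. Some factor $w^b_\ell$ must receive a share of weight
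greater than $\max(\ell-1,0)$, and the term vanishes by Corollary
\ref{dimension}(2). This proves the ``only if'' part.

Conversely, let $f=\sum_Lc_Lw^L$ pass the test. By what we have just shown,
it still does so after the terms with $\wt(L)\le d$ are removed. We may thus
assume that there are no such terms, and must show that $f=0$. If not,
choose $K$ with $c_K\ne0$ and $|K|$ least. The factors of $\sigma_K$ with
$k_i>0$ stand on the right, and have total weight $\wt(K)>d$. Hence
$\sigma_Kf=0$.

On the other hand, by \eqref{leading}, $f$ has order $|K|$, and its
coefficient of $t^K$ is $c_K$. The vector field $\tau_{k,a}$ lowers order by
at most $k+1$, while by \eqref{triangular}, $\sigma_{k,a}-\tau_{k,a}$ lowers
it by at most $k$. So $\sigma_K-\tau_K$ lowers order by less than $|K|$, and
at the origin $t=0$,
$$
(\sigma_Kf)(0) = (\tau_Kf)(0) = c_K \, \tau_K(t^K) .
$$
Since $\tau_K(t^K)$ is a nonzero integer, this is a contradiction.
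\end{proof}

\begin{proof}[Proof of Theorem \ref{Fg}]
By Corollary \ref{dimension}(1) and Proposition \ref{test}, $\F_g$ has
weight at most $3g-3$. For $k>0$, the variable $w^a_{k+1}=u^a_{k+1}$ has
weight $k$. The Taylor expansion of $\F_g$ in these variables is therefore
\eqref{expansion}, with coefficients which are symmetric and depend only on
$w^a_0$ and $w^a_1$.

Since $[\Dil,\tau_{k,a}]=\tau_{k,a}$ and $\Dil\F_0=-2\F_0$, we have
$\Dil u^a_k=k\,u^a_k$. By the chain rule,
$\Dil=\sum_kk\,u^a_k\,\p/\p u^a_k$. Substituting \eqref{expansion} in
\eqref{dilaton} and comparing coefficients gives \eqref{euler}.
\end{proof}

\subsection{The vector fields in jet coordinates}
The proof of Theorem \ref{Fg} is complete. We finish by checking that our
vector fields are those of \cite{G}, Section~2.4, where the formula below
serves as the definition. The case $m=0$ of Theorem \ref{main} is then
exactly Theorem~4.9 of \cite{G}.

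\begin{proposition} \label{intrinsic}
Let $\X_a^b=\p\la\gamma_a,\gamma^b\ra_0$ and
$\sigma_a(z)=\sum_kz^k\sigma_{k,a}$. Then
$$
\sigma_a(z) \, u^b_\ell = \bigl( (\p+z\X)^\ell\X \bigr){}_a^b .
$$
\end{proposition}
\begin{proof}
By Corollary \ref{dimension}(2), $\sigma_{k,a}u^b=\delta_{k,0}\X_a^b$, which
is the case $\ell=0$. Differentiating the definition of $T$ gives
$$
[\p,TW] = T[\p,W] - (Wu^b)\,\gamma_b .
$$
Starting from $[\p,\sigma_{0,a}]=0$, we find by induction that
$[\p,\sigma_{k+1,a}]=-\X_a^b\sigma_{k,b}$. In other words,
$\sigma(z)\,\p=(\p+z\X)\,\sigma(z)$, and the result follows by induction on
$\ell$.
\end{proof}

\subsection*{Relationship to prior results}
Proposition \ref{compare} is the comparison of cotangent classes due to
Kontsevich and Manin \cite{KM} (see also Getzler \cite{genus2}), and our
proof fills in their argument. The operator $T$, and its use as the
counterpart of $\psi$, are due to Liu \cite{Liu}, \cite{Liu2}. The vector
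fields $\sigma_{k,a}$, their action on two-point functions, and the formula
of Proposition \ref{intrinsic} are found in \cite{EGX}. Theorem \ref{main}
with $m=0$ and Corollary \ref{dimension}(1) are Getzler's \cite{G}. Givental
(\cite{Gi}, Remark~5.2) restates that vanishing in terms of ancestor
potentials, and refers to Getzler for its equivalence with the conjecture.

Buryak, Posthuma and Shadrin (\cite{BPS}, Section~2.1) take the first-order
equations $\sigma_{k,a}\F_g=0$, $k>3g-2$, as axioms. Using the case $n=1$ of
Corollary \ref{dimension}(2) and a foliation argument, they deduce that
$\F_g$ depends only on the $u^a_k$ with $k\le3g-2$. That argument does not
address polynomiality or the bound on the weight. Arguments with a minimal
monomial are familiar from the study of integrable hierarchies; see for
example Buryak, Gu\'er\'e and Rossi \cite{BGR}.

Our contribution is to apply the genus $0$ dimension bound to products of
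any number of vector fields, and to deduce Proposition \ref{test} from it.
This takes the place of Proposition~2.3 of \cite{G} and of the jet-space
theory on which it rests. When products of the $\sigma_{k,a}$ are instead
written out in jet coordinates, one must also control the terms in which one
vector field differentiates the coefficients of another: for a point,
$\sigma_2\sigma_2$ contains $6u_1^5\,\p/\p u_3$. In the proof above, such
terms never have to be computed.

\end{document}
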